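\documentclass{article}
\usepackage{amsmath,amssymb,mathptmx}
\allowdisplaybreaks[3]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{A short proof of the Cox limit for extreme local times on symmetric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abe proved that the extreme local maxima of the local times of the simple random walk
on the $b$-ary tree of depth $n$ converge to a Cox process directed by a critical cascade measure,
when the local time at the root is at least a large multiple of $n \log n$.
We give a short proof, which only needs this local time to be much larger than $(\log n)^2$.
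A pathwise coupling shows that, near their maximum, the square roots of the local times
are a deterministic translate of a Gaussian branching random walk.
We then obtain the extremes of that walk, with the exact constant,
from one identity for the heat kernel.
No second moment computation, ballot estimate or earlier theorem on extremes is used.
\end{abstract}

\section{Introduction} \label{sec:intro}
The maximum of a log-correlated field typically has a randomly shifted Gumbel law in the limit.
This is known for the branching Brownian motion \cite{Br, LS},
the branching random walk (BRW) \cite{Ai, BDZ2},
and the planar discrete Gaussian free field \cite{BDZ}.
For the two branching models, the limits of the extremal processes are described in
\cite{ABK, Ma, Mal}.

Abe \cite{Ab} added the local times of the simple random walk on a regular tree to this list.
His proof adapts the constrained second moment method of \cite{BDZ} to a branching Bessel process.
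It goes through barrier estimates on the metric tree, upper and lower tail bounds,
a separate study of the geometry of near maxima, and the isomorphism theorem of \cite{EKMRS}.
Building on his estimates, Biskup and Louidor \cite{BL} found the limit law of the maximum
at smaller times, including fixed ones. Abe and Biskup \cite{AB} then obtained the full
extremal process at fixed times.

In this paper, we prove the main theorem of \cite{Ab} by a more elementary route.

We use the notation of \cite{Ab}. Let $b \ge 2$ be an integer, and put $\kappa := \sqrt{\log b}$.
The $b$-ary tree is denoted by $T$, its root by $\rho$, its $i$th generation by $T_i$,
and the union of the generations $0, \dotsc, n$ by $T_{\le n}$.
For $u \in T$, $|u|$ is the generation of $u$, and $T_i^u$ consists of the descendants of $u$
in $T_{|u|+i}$.
Under $P_{\rho}$, let $X$ be the simple random walk on $T_{\le n}$ started at $\rho$,
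with exponential holding times of mean $1$. Set
\begin{equation*}
L_t^n (v) := \frac{1}{\deg (v)} \int_0^t 1_{\{X_s = v\}} ds,
\qquad \tau (t) := \inf \{s \ge 0 : L_s^n (\rho) > t\}.
\end{equation*}
Number the children of each vertex by $0, \dotsc, b-1$. If the path from $\rho$ to $v$
reads $\overline{v}_1, \dotsc, \overline{v}_{|v|}$, put
$\sigma (v) := \sum_i \overline{v}_i b^{-i}$ and $I_v := [\sigma (v), \sigma (v) + b^{-|v|}]$.

Give the edges of $T$ independent centered Gaussian weights of variance $1/2$.
The BRW $(h_v)_{v \in T}$ is defined by summing the weights between $\rho$ and $v$.
Put $V_v := \kappa |v| - h_v$, and let $Z_n$ be the signed measure on $[0,1]$ with density
$b^n V_v e^{-2\kappa V_v}$ on $I_v$ for each $v \in T_n$.
The critical cascade measure $Z_{\infty}$ is its almost sure weak limit \cite{BRV}:
\begin{equation} \label{eq:cascade}
\int \psi \, dZ_n \to \int \psi \, dZ_{\infty}
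\quad \text{for all } \psi \in C[0,1], \text{ almost surely}.
\end{equation}
The total mass $D_{\infty} := Z_{\infty} ([0,1])$ is the limit of the derivative martingale,
and is almost surely positive and finite \cite{BiKy}.

The centering sequences are
\begin{equation*}
m_n := \kappa n - \frac{3}{4\kappa} \log n, \qquad
a_n (t) := m_n - \frac{1}{4\kappa} \log \frac{\sqrt{t} + n}{\sqrt{t}}.
\end{equation*}
For $0 \le r \le n$ and $u \in T_{n-r}$, let $v_* (u)$ maximize $L_{\tau (t)}^n$ over $T_r^u$,
with ties resolved in favor of the largest $\sigma$. We study the point process
\begin{equation*}
\Xi_{n,t}^{(r)} := \sum_{u \in T_{n-r}}
\delta_{\left(\sigma (v_* (u)),~\sqrt{L_{\tau (t)}^n (v_* (u))} - \sqrt{t} - a_n (t) \right)}
\end{equation*}
on $[0,1] \times \R$, in the vague topology.
The Cox process directed by a random measure $\mu$ is denoted by $\text{PPP} (\mu)$.

\begin{thm} \label{thm:main}
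The limit
\begin{equation} \label{eq:gamma}
\gamma_* := \lim_{\ell \to \infty} \int_{\ell^{2/5}}^{\ell} z e^{2\kappa z}\,
\PP \Bigl(\max_{v \in T_{\ell}} h_v > \kappa \ell + z \Bigr) dz
\end{equation}
exists in $(0, \infty)$.
Suppose that $t_n / (\log n)^2 \to \infty$ and $\sqrt{t_n}/n \to \theta \in [0, \infty]$,
and that the integers $r_n$ tend to infinity and satisfy $r_n \le n - \sqrt{n}$ for large $n$.
Then $\Xi_{n,t_n}^{(r_n)}$ converges in law to $\text{\rm PPP} (\mu)$, where
\begin{equation} \label{eq:mu}
\mu (dx\, dy) := \frac{4}{\sqrt{\pi}} \beta_* \gamma_* Z_{\infty} (dx)
\otimes 2\kappa e^{-2\kappa y} dy,
\end{equation}
with $\beta_* := \sqrt{(\theta + 1)/(\theta + \kappa)}$ if $\theta < \infty$
and $\beta_* := 1$ if $\theta = \infty$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{Ab}, where it is assumed that $t_n \ge c_1 n \log n$
for a large constant $c_1$ and that $r_n/n$ stays away from $1$.
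The only results on cascades or Bessel processes that our proof quotes are
(\ref{eq:cascade}), which defines the limit, and the textbook facts listed
in Section \ref{sec:prelim}.
\end{rem}

The same argument gives the law of the maximum.

\begin{cor} \label{cor:max}
For $(t_n)$ as in Theorem \ref{thm:main} and every $\lambda \in \R$,
\begin{equation*}
\lim_{n \to \infty} P_{\rho} \Bigl(\max_{v \in T_n} \sqrt{L_{\tau (t_n)}^n (v)}
\le \sqrt{t_n} + a_n (t_n) + \lambda \Bigr)
= \EE \Bigl[e^{-\frac{4}{\sqrt{\pi}} \beta_* \gamma_* D_{\infty} e^{-2\kappa \lambda}} \Bigr].
\end{equation*}
\end{cor}

We now outline the paper.
In Section \ref{sec:prelim}, we build the local times and the BRW from the same Brownian motions.
Along a branch, the square root $S$ of the local time is then a Brownian motion with drift $-1/(4S)$.
Section \ref{sec:comparison} shows that $S_s$ is close to $\sqrt{t} + \kappa s$ on every branch
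leading to a high leaf. The total drift is therefore asymptotically deterministic,
and its value accounts for both $a_n (t)$ and $\beta_*$.
In Section \ref{sec:tail}, we write the recursion for the tail of the maximum of the BRW
as a discrete-time heat equation with absorption, and take the odd part of Duhamel's formula.
This gives an upper bound that is sharp up to logarithms.
In Section \ref{sec:limit-tail}, the same formula gives both the exact tail and the clustering
of near maxima. Section \ref{sec:proof} concludes by conditioning on generation
$\lfloor \sqrt{n} \rfloor$. Because this generation grows like a power of $n$,
the logarithmic losses do no harm.

Several ingredients are borrowed. The Markov and Bessel descriptions of the local times
are found in \cite{Di, BK, Ab}.
Kim, Lubetzky and Zeitouni \cite{KLZ} drive a branching Bessel process and a branching Brownian motion
by the same noise, on time intervals so short that the drift is negligible;
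here the coupling runs through the whole tree.
A different comparison with the BRW, based on the isomorphism theorem, identifies the decorations
in \cite{AB}.
Our use of the heat kernel on a half-line is inspired by the treatment of Fisher--KPP fronts through
a linear Dirichlet problem in \cite{HNRR, NRR, Gr}, although we construct no sub- or supersolutions.
Formulas like (\ref{eq:gamma}) go back to Bramson \cite{Br}, and conditioning on an early
generation goes back to Lalley and Sellke \cite{LS}.
The limit theorems for the BRW that we reprove along the way are known in much greater generality
\cite{Ai, BDZ2, Ma, Mal}. In particular, Proposition \ref{prop:limit-tail}(i) is a special case of
a theorem of Chataignier and Luo \cite{CL}, proved there by the second moment method.

The letter $c$ and the symbol $O(\cdot)$ involve positive constants that depend only on $b$
and may change from line to line. We write $c(y)$ when dependence on $y$ is also allowed.
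Integrals without limits are over $\R$, unless a measure is indicated.

\section{Preliminary lemmas} \label{sec:prelim}
Throughout, $B$ is a Brownian motion started at $0$ with $\EE B_s^2 = s/2$,
and $g_s (x) := (\pi s)^{-1/2} e^{-x^2/s}$ is the density of $B_s$.
Since $e^{\kappa^2} = b$, the Cameron--Martin formula gives, for measurable $F \ge 0$,
\begin{equation} \label{eq:tilt}
b^n\, \EE \bigl[F \bigl((B_s - \kappa s)_{s \le n} \bigr) \bigr]
= \EE \bigl[e^{-2\kappa B_n} F \bigl((B_s)_{s \le n} \bigr) \bigr].
\end{equation}
We also need the following facts from \cite[Chapter XI, \S 1]{RY}.
For $x \ge 0$, the equation
\begin{equation} \label{eq:besq}
dU_s = 2 \sqrt{U_s}\, dB_s, \qquad U_0 = x,
\end{equation}
has a unique strong solution; $2U$ is a squared Bessel process of dimension $0$.
The solution is nonnegative, is absorbed at $0$, and satisfies
$\EE e^{-\lambda U_1} = e^{-\lambda x/(1+\lambda)}$ for $\lambda \ge 0$.
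Thus $U_1$ is distributed as a sum of a Poisson$(x)$ number of independent standard
exponential variables.

Attach an independent copy of $(B_s)_{s \le 1}$ to each edge of $T$.
For $v \in T_n$, let $(B_s^v)_{s \le n}$ be the concatenation of the copies met on the way
from $\rho$ to $v$. From now on we realize the BRW as $h_v = B_n^v$.
Given $t > 0$, solve (\ref{eq:besq}) edge by edge, starting from the value $t$ at the root and
from the value already obtained at the parent on each later edge.
This produces a process $(U_s^v)_{s \le n}$ for each $v \in T_n$. Put $S^v := \sqrt{U^v}$.

\begin{lem} \label{lem:coupling}
The family $(U_n^v)_{v \in T_n}$ has the law of $(L_{\tau (t)}^n (v))_{v \in T_n}$
under $P_{\rho}$. Moreover, as long as $S^v$ has not hit $0$,
\begin{equation} \label{eq:sde}
S_s^v = \sqrt{t} + B_s^v - \int_0^s \frac{dr}{4 S_r^v}.
\end{equation}
\end{lem}
{\it Proof.}
Equation (\ref{eq:sde}) is It\^o's formula.
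Measured in the local time at $u$, the jumps from $u$ to each neighbor occur at rate $1$.
Hence $X$ can be built from independent rate one Poisson processes $N_{u,v}$,
indexed by directed edges: it jumps from $u$ to $v$ whenever the local time at $u$ reaches
a point of $N_{u,v}$.

Let $v$ be a child of $u$. By time $\tau (t)$, the walk has made
$j := N_{u,v} ([0, L_{\tau (t)}^n (u)])$ jumps from $u$ to $v$.
It is then at $\rho$, so it has also made $j$ jumps from $v$ to $u$, and has not visited $v$
since the last of them. Therefore $L_{\tau (t)}^n (v)$ is the $j$th point of $N_{v,u}$,
or $0$ if $j = 0$. Different edges use independent Poisson processes.
So $L_{\tau (t)}^n$ is a tree-indexed Markov chain started at $t$,
whose transition law from $x$ is that of $U_1$ in (\ref{eq:besq}).
By construction, the values of $U$ at the vertices form the same chain.~~$\Box$

\medskip
We may therefore take $L_{\tau (t)}^n (v) = (S_n^v)^2$ for $v \in T_n$,
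and we write $\PP$ for the common probability measure.

\section{Local times near the maximum} \label{sec:comparison}
This section contains everything that we need to know about the local times.
Let $t = t_n$ be as in Theorem \ref{thm:main}. For $v \in T_n$, set
\begin{equation*}
\xi_v := S_n^v - \sqrt{t} - a_n (t), \qquad
\eta_v := h_v - m_n + \frac{1}{2\kappa} \log \beta_*.
\end{equation*}

\begin{prop} \label{prop:comparison}
For every $A > 0$, as $n \to \infty$,
\begin{equation*}
\Delta_n (A) := \max_{v \in T_n} \bigl|\max \{\xi_v, -A\} - \max \{\eta_v, -A\} \bigr| \to 0
\quad \text{in probability}.
\end{equation*}
\end{prop}
{\it Proof.}
Take $n$ large, so that $t \ge 1$ and hence $a_n (t) \ge \kappa n - \kappa^{-1} \log (n+1)$.
Call $v \in T_n$ {\em high} if $h_v \ge \kappa n - 2 \kappa^{-1} \log n$.
If $\eta_v > -A$, then $v$ is high.
If $\xi_v > -A$, then $S^v$ has not been absorbed, so (\ref{eq:sde}) gives
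$h_v \ge S_n^v - \sqrt{t} > a_n (t) - A$, and again $v$ is high.
It thus suffices to estimate $\xi_v - \eta_v$ for high $v$.

With probability at least $1 - 2/n$, all high leaves satisfy
\begin{equation} \label{eq:tube}
|B_s^v - \kappa s| \le \sqrt{6 (1+s) \log n}, \qquad 0 \le s \le n.
\end{equation}
Indeed, by (\ref{eq:tilt}) and the bound $\PP (\max_{s \le j} |B_s| > x) \le 2 e^{-x^2/j}$,
the expected number of high leaves violating (\ref{eq:tube}) is at most
\begin{equation*}
n^4 \sum_{j=1}^n \PP \Bigl(\max_{s \le j} |B_s| > \sqrt{6 j \log n} \Bigr) \le \frac{2}{n}.
\end{equation*}

Suppose that $v$ satisfies (\ref{eq:tube}). Put $\lambda_s := \sqrt{t} + \kappa s$ and
$\delta_n := t^{-1/4} \sqrt{\log n}$, so that $\delta_n \to 0$ by assumption.
Until $S_s^v$ first drops to $\lambda_s/2$, the integral in (\ref{eq:sde}) is at most
$(2\kappa)^{-1} \log \lambda_s \le c \sqrt{\lambda_s}$. Up to that time, therefore,
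\begin{equation} \label{eq:line}
|S_s^v - \lambda_s| \le c \sqrt{\lambda_s \log n} \le c\, \delta_n \lambda_s.
\end{equation}
The right side is less than $\lambda_s/4$ for large $n$. By continuity the drop never occurs,
and (\ref{eq:line}) holds on all of $[0,n]$. Consequently
\begin{equation*}
\left|\int_0^n \frac{ds}{4 S_s^v}
- \frac{1}{4\kappa} \log \frac{\sqrt{t} + \kappa n}{\sqrt{t}} \right|
\le \int_0^n \frac{|S_s^v - \lambda_s|}{2 \lambda_s^2} ds
\le c \sqrt{\log n} \int_0^{\infty} \lambda_s^{-3/2} ds \le c\, \delta_n.
\end{equation*}
Inserting this in (\ref{eq:sde}) yields
\begin{equation*}
\xi_v = h_v - m_n + \frac{1}{4\kappa} \log \frac{\sqrt{t} + n}{\sqrt{t} + \kappa n} + O(\delta_n).
\end{equation*}
The fraction inside the logarithm tends to $\beta_*^2$, which finishes the proof.~~$\Box$

\section{Tail of maximum of BRW} \label{sec:tail}
For $n \ge 0$ and $z \in \R$, define
\begin{equation*}
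p_n (z) := \PP \Bigl(\max_{v \in T_n} h_v > \kappa n + z \Bigr), \qquad
w_n (z) := e^{2\kappa z} p_n (z), \qquad Q_n (z) := e^{2\kappa z} p_n (z)^2.
\end{equation*}
Note that $Q_n (z) \le w_n (z) \le e^{2\kappa z}$, that $Q_n (z) = e^{-2\kappa z} w_n (z)^2$,
and that $Q_0 (z) = w_0 (z) = e^{2\kappa z} 1_{\{z < 0\}}$.
Our goal in this section is the following rough bound.

\begin{prop} \label{prop:tail}
For all $n \ge 1$ and $z \in \R$,
\begin{align}
w_n (z) &\le c\, n^{-3/2} (\log 2n)^2 (1 + |z|), \label{eq:w-bound} \\
\int |x| Q_n (x) dx &\le c\, n^{-3/2} (\log 2n)^7. \label{eq:Q-bound}
\end{align}
In particular, $\sum_{n \ge 0} \int |x| Q_n (x) dx < \infty$.
\end{prop}

We begin with the recursion for $w_n$. For measurable $p : \R \to [0,1]$, let
$(Hp)(z) := \EE\, p (z + \kappa - B_1)$.
Then $Hp_{n-1} (z)$ is the probability that a given child of the root
has a descendant $v \in T_n$ with $h_v > \kappa n + z$. The children are independent, so
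\begin{equation} \label{eq:kpp}
p_n = 1 - (1 - Hp_{n-1})^b.
\end{equation}
By (\ref{eq:tilt}) with $n = 1$,
\begin{equation} \label{eq:linear}
b\, e^{2\kappa z} (Hp)(z) = (g_1 * w)(z), \qquad \text{where } w(x) := e^{2\kappa x} p(x).
\end{equation}
For $s \in [0,1]$ and $s' := 1 - (1-s)^b$, we have $s \le s'$ and
$0 \le bs - s' \le b^2 s^2$. Hence
\begin{equation} \label{eq:heat}
w_n = g_1 * w_{n-1} - R_n, \qquad 0 \le R_n (z) \le b^2 e^{-2\kappa z} w_n (z)^2 = b^2 Q_n (z).
\end{equation}
In particular, $w_n \le g_n * w_0 \le 1$.

Next, for $j \ge 1$, $y \ge 0$ and $x \in \R$, let
\begin{equation} \label{eq:K}
K_j (y,x) := g_j (y-x) - g_j (y+x) = g_j (y-x) \bigl(1 - e^{-4xy/j} \bigr).
\end{equation}
This kernel is odd in $x$ and nonnegative for $x \ge 0$. It satisfies
\begin{equation} \label{eq:K-bound}
|K_j (y,x)| \le c\, |x|\, y\, j^{-3/2}, \qquad |K_j (y,x)| \le c\, |x|\, j^{-1}.
\end{equation}
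The first bound follows from $1 - e^{-s} \le s$ and oddness,
and the second from $\sup |g_j'| \le c/j$.

\begin{lem} \label{lem:reflection}
Let $f_k$ and $F_k$ be bounded measurable functions with $f_k = g_1 * f_{k-1} - F_k$ for $k \ge 1$.
Then, for $n \ge 1$, $a \in \R$ and $y \ge 0$,
\begin{align} \label{eq:reflection}
&(f_n + F_n)(a+y) - (f_n + F_n)(a-y) \notag \\
&\qquad = \int K_n (y,x) f_0 (a+x) dx - \sum_{k=1}^{n-1} \int K_{n-k} (y,x) F_k (a+x) dx.
\end{align}
\end{lem}
{\it Proof.}
Iteration gives Duhamel's formula $f_n + F_n = g_n * f_0 - \sum_{k=1}^{n-1} g_{n-k} * F_k$.
Evaluate it at $a + y$ and at $a - y$, and subtract.~~$\Box$

\medskip \noindent
{\it Proof of Proposition \ref{prop:tail}.}
Let $a := -\frac{3}{4\kappa} \log n$, so that $e^{2\kappa a} = n^{-3/2}$.
For $z \le a$, (\ref{eq:w-bound}) follows from $w_n (z) \le e^{2\kappa z}$.
For $z = a + y$ with $y > 0$, apply (\ref{eq:reflection}) to (\ref{eq:heat}).
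Since $R_k \ge 0$, the region $x > 0$ makes a nonpositive contribution to the last term,
and we drop it. For $x < 0$ we use $R_k (a+x) \le b^2 n^{-3/2} e^{2\kappa x}$.
We also have $(w_n + R_n)(a-y) \le c\, n^{-3/2}$. By the first bound in (\ref{eq:K-bound}),
\begin{align*}
w_n (a+y) &\le c\, n^{-3/2} \Bigl(1 + y \int |x| w_0 (a+x) dx
+ y \sum_{j \ge 1} j^{-3/2} \int_{-\infty}^0 |x| e^{2\kappa x} dx \Bigr) \\
&\le c\, n^{-3/2} (1 + |a|)(1 + y).
\end{align*}
As $y \le |z| + |a|$, this proves (\ref{eq:w-bound}). It follows that
\begin{equation*}
\int |x| Q_n (x) dx \le \int_{-\infty}^a |x| e^{2\kappa x} dx
+ c\, n^{-3} (\log 2n)^4 \int_a^{\infty} (1 + |x|)^3 e^{-2\kappa x} dx.
\end{equation*}
The two integrals on the right are at most $c\, n^{-3/2} \log 2n$ and $c\, n^{3/2} (\log 2n)^3$,
respectively. This gives (\ref{eq:Q-bound}).~~$\Box$

\section{Limiting tail and geometry of near maxima} \label{sec:limit-tail}
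We now find the exact asymptotics of $p_n (y)$ for $y$ in the window
$J_n := [n^{1/20}, n^{2/5}]$. We also show that the leaves which exceed such a level
have a recent common ancestor. For $1 \le r \le n$, set
\begin{equation*}
p_{n,r} (z) := \PP \Bigl(\max_{v \in T_r^u} h_v > \kappa n + z
\text{ for at least two } u \in T_{n-r} \Bigr).
\end{equation*}

\begin{prop} \label{prop:limit-tail}
The limit $\gamma_*$ in (\ref{eq:gamma}) exists in $(0, \infty)$.
There is a sequence $\varepsilon_n \downarrow 0$ such that, for all $1 \le r \le n$ and $y \in J_n$,
\begin{equation*}
\text{(i)} \quad \Bigl|\frac{n^{3/2} e^{2\kappa y}}{y}\, p_n (y) - \frac{4}{\sqrt{\pi}} \gamma_* \Bigr|
\le \varepsilon_n, \qquad \qquad
\text{(ii)} \quad \frac{n^{3/2} e^{2\kappa y}}{y}\, p_{n,r} (y) \le \varepsilon_r.
\end{equation*}
\end{prop}

We first identify the constant.

\begin{lem} \label{lem:gamma}
The limit $\gamma_*$ exists, is positive, and equals
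\begin{equation} \label{eq:gamma-series}
\int x w_0 (x) dx - \sum_{k \ge 1} \int x R_k (x) dx.
\end{equation}
\end{lem}
{\it Proof.}
The series converges absolutely by Proposition \ref{prop:tail}.
Convolution with $g_1$ preserves the first moment of a function, so (\ref{eq:heat}) shows that
$\int z w_n (z) dz$ converges to (\ref{eq:gamma-series}).
Moreover, the integral of $|z| w_n (z)$ over the complement of $[n^{2/5}, n]$ tends to $0$.
For $z < -n^{2/5}$, use $w_n (z) \le e^{2\kappa z}$.
For $|z| \le n^{2/5}$, (\ref{eq:w-bound}) gives a contribution $O(n^{6/5 - 3/2} (\log 2n)^2)$.
For $z > n$, use $w_n (z) \le (g_n * w_0)(z) \le g_n (z)/(2\kappa)$.
Thus $\gamma_*$ exists and equals (\ref{eq:gamma-series}), and also
$\gamma_* = \lim_n \int z_+ w_n (z) dz$, where $z_+ := \max \{z, 0\}$.

For positivity, let $0 < \delta \le p_1 (1)$, and run the recursion (\ref{eq:kpp})
from $\widetilde{p}_0 (z) := \delta 1_{\{z < 1\}}$.
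The functions $\widetilde{w}_k (z) := e^{2\kappa z} \widetilde{p}_k (z)$ satisfy
\begin{equation*}
\widetilde{w}_k = g_1 * \widetilde{w}_{k-1} - \widetilde{R}_k, \qquad
0 \le \widetilde{R}_k (z) \le b^2 e^{-2\kappa z} \widetilde{w}_k (z)^2,
\end{equation*}
exactly as in (\ref{eq:heat}). Hence $\widetilde{w}_k \le \sup \widetilde{w}_0 \le c \delta$.
The recursion is monotone and $\widetilde{p}_0 \le p_1$, so also $\widetilde{w}_k \le w_{k+1}$.
With (\ref{eq:w-bound}), we get $\widetilde{w}_k (z) \le c \min \{\delta, k^{-4/3}\} (1 + |z|)$.
By Jensen's inequality, convolving a nonnegative function with $g_1$ does not decrease
its integral against $z_+$. Therefore
\begin{align*}
\int z_+ w_{n+1} (z) dz &\ge \int z_+ \widetilde{w}_0 (z) dz
- \sum_{k=1}^n \int z_+ \widetilde{R}_k (z) dz \\
&\ge \frac{\delta}{2} - c \sum_{k \ge 1} \min \{\delta, k^{-4/3}\}^2
\ge \frac{\delta}{2} - c\, \delta^{5/4}.
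\end{align*}
Taking $\delta$ small gives $\gamma_* > 0$.~~$\Box$

\medskip
Both estimates in Proposition \ref{prop:limit-tail} come from the next lemma.

\begin{lem} \label{lem:asymptotics}
There is a sequence $\varepsilon_n' \to 0$ with the following property.
Suppose that $f_k = g_1 * f_{k-1} - F_k$ and $|F_k| \le b^2 Q_k$ for $k \ge 1$,
and that $|f_k| \le w_k$ for $k \ge 0$. Then, for all $n \ge 1$ and $y \in J_n$,
\begin{equation} \label{eq:asymptotics}
\Bigl|\frac{n^{3/2}}{y} f_n (y) - \frac{4}{\sqrt{\pi}}
\Bigl(\int x f_0 (x) dx - \sum_{k \ge 1} \int x F_k (x) dx \Bigr) \Bigr| \le \varepsilon_n'.
\end{equation}
\end{lem}
{\it Proof.}
Use (\ref{eq:reflection}) with $a = 0$. Its left side is $f_n (y) + O(e^{-2\kappa y})$,
because $Q_n (y)$, $Q_n (-y)$ and $w_n (-y)$ are all at most $e^{-2\kappa y}$.
On its right side, we apply the second bound in (\ref{eq:K-bound}) to the terms with $k > n/2$.
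Since $|f_0| \le Q_0$, the left side of (\ref{eq:asymptotics}) is at most a constant times
\begin{align*}
&n^{3/2} e^{-2\kappa y}
+ \sum_{0 \le k \le n/2} \int \Bigl|\frac{n^{3/2}}{y} K_{n-k} (y,x) - \frac{4x}{\sqrt{\pi}} \Bigr|
Q_k (x) dx \\
&\qquad + \frac{n^{3/2}}{y} \sum_{n/2 < k < n} \frac{1}{n-k} \int |x| Q_k (x) dx
+ \sum_{k > n/2} \int |x| Q_k (x) dx.
\end{align*}
This does not involve $f_k$ or $F_k$, so it is enough to show that it tends to $0$
along any sequence $y = y_n \in J_n$. The first term clearly does.
By (\ref{eq:Q-bound}), the third is $O((\log 2n)^8/y)$ and the fourth is the tail
of a convergent series.
In the second term, the integrand tends to $0$ for fixed $k$ and $x$, by (\ref{eq:K}) and
$y = o(\sqrt{n})$. It is at most $c |x| Q_k (x)$ by (\ref{eq:K-bound}).
Dominated convergence applies by Proposition \ref{prop:tail}.~~$\Box$

\medskip \noindent
{\it Proof of Proposition \ref{prop:limit-tail}.}
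For (i), take $f_k = w_k$ and $F_k = R_k$ in Lemma \ref{lem:asymptotics},
and use Lemma \ref{lem:gamma}.

For (ii), fix $r$ and put $p_{k,r} := 0$ for $k < r$. Note that $p_{r,r} = 0$ and $p_{k,r} \le p_k$.
Let $k > r$, and call $u \in T_{k-r}$ successful if $\max_{v \in T_r^u} h_v > \kappa k + z$.
Let $E_i$ and $E_i'$ be the events that the subtree rooted at the $i$th child of $\rho$ contains
at least one, respectively at least two, successful vertices.
Then $\PP (E_i) = Hp_{k-1} (z) \le p_k (z)$ and $\PP (E_i') = Hp_{k-1,r} (z)$.
The event defining $p_{k,r} (z)$ is $\bigcup_i E_i' \cup \bigcup_{i<j} (E_i \cap E_j)$.
Since the $E_i$ are independent and $E_i' \subset E_i$, the Bonferroni inequalities give
\begin{equation*}
|p_{k,r} (z) - b\, Hp_{k-1,r} (z)| \le \sum_{i<j} \PP (E_i \cap E_j) \le b^2 p_k (z)^2.
\end{equation*}
By (\ref{eq:linear}), Lemma \ref{lem:asymptotics} applies to $f_k (z) := e^{2\kappa z} p_{k,r} (z)$,
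with $f_0 = 0$ and $F_k = 0$ for $k \le r$. So the left side of (ii) is at most
$\varepsilon_n' + c \sum_{k > r} \int |x| Q_k (x) dx$. Both claims now hold with
$\varepsilon_r := \sup_{n \ge r} \varepsilon_n' + c \sum_{k > r} \int |x| Q_k (x) dx$.~~$\Box$

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:max}} \label{sec:proof}
Let $q := \lfloor \sqrt{n} \rfloor$, and take $n$ large enough that $1 \le r_n \le n - q$.
Let $\mathcal{F}_q$ be generated by $(h_u)_{u \in T_{\le q}}$.
For $u \in T_{\le n}$, write $\xi_u^*$ and $\eta_u^*$ for the maxima of $\xi_v$ and $\eta_v$
over $v \in T_{n-|u|}^u$.
Given $\mathcal{F}_q$, the variables $\eta_u^*$, $u \in T_q$, are independent, and
\begin{equation} \label{eq:pi}
\pi_u (y) := \PP (\eta_u^* > y \mid \mathcal{F}_q) = p_{n-q} (z_u), \qquad
z_u := V_u + y - \frac{3}{4\kappa} \log n - \frac{1}{2\kappa} \log \beta_*.
\end{equation}
Let $\mathcal{C}_n (y)$ be the event that some vertex of $T_q$ has two distinct descendants
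$u', u'' \in T_{n-r_n}$ with $\eta_{u'}^* > y$ and $\eta_{u''}^* > y$.
Recall $\mu$ from (\ref{eq:mu}).

\begin{lem} \label{lem:intensity}
Fix $y \in \R$ and $\psi \in C[0,1]$. As $n \to \infty$, we have $\PP (\mathcal{C}_n (y)) \to 0$
and, in probability,
\begin{equation*}
\sum_{u \in T_q} \psi (\sigma (u)) \pi_u (y) \to \int_{[0,1] \times (y, \infty)} \psi (x)\, d\mu,
\qquad \max_{u \in T_q} \pi_u (y) \to 0.
\end{equation*}
\end{lem}
{\it Proof.}
The probability that $V_u < 0$ for some $u \in T_q$ equals $w_q (0)$, which tends to $0$
by (\ref{eq:w-bound}). We work outside this event.
Then $d_u := V_u e^{-2\kappa V_u} = Z_q (I_u)$ is nonnegative for all $u \in T_q$.
By (\ref{eq:cascade}) and the uniform continuity of $\psi$, in probability,
\begin{equation} \label{eq:d}
\sum_{u \in T_q} d_u \to D_{\infty}, \qquad
\sum_{u \in T_q} \psi (\sigma (u)) d_u \to \int \psi\, dZ_{\infty}.
\end{equation}
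Call $u \in T_q$ {\em good} if $V_u \in [n^{1/10}, n^{1/3}]$, and {\em bad} if
$V_u \in G := [0, n^{1/10}) \cup (n^{1/3}, \infty)$.
By (\ref{eq:pi}), we have $e^{-2\kappa z_u} = \beta_* n^{3/2} e^{-2\kappa y} e^{-2\kappa V_u}$.

For bad $u$, (\ref{eq:w-bound}) gives
$\pi_u (y) + d_u \le c(y) (\log n)^3 (1 + V_u) e^{-2\kappa V_u}$.
Hence, by (\ref{eq:tilt}) and the symmetry of $B_q$,
\begin{align} \label{eq:bad}
\EE \sum_{u \text{ bad}} (\pi_u (y) + d_u)
&\le c(y) (\log n)^3 \int_G (1 + x) g_q (x) dx \notag \\
&\le c(y) (\log n)^3 \bigl(n^{1/5 - 1/4} + n^{1/4} e^{-n^{1/6}} \bigr) \to 0.
\end{align}

For good $u$, we have $z_u \in J_{n-q}$ when $n$ is large, and $z_u/V_u \to 1$ uniformly.
Since $r_n \to \infty$, Proposition \ref{prop:limit-tail} yields
\begin{equation} \label{eq:good}
\pi_u (y) = \Bigl(\frac{4}{\sqrt{\pi}} \beta_* \gamma_* e^{-2\kappa y} + o(1) \Bigr) d_u,
\qquad p_{n-q, r_n} (z_u) = o(1)\, d_u,
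\end{equation}
where the $o(1)$ terms are bounded by a deterministic null sequence.
Also $d_u \le n^{1/3} e^{-2\kappa n^{1/10}}$ for good $u$.
The two claims on $\pi_u (y)$ follow from (\ref{eq:d})--(\ref{eq:good}). Finally,
\begin{equation*}
\PP (\mathcal{C}_n (y) \mid \mathcal{F}_q)
\le \sum_{u \text{ good}} p_{n-q, r_n} (z_u) + \sum_{u \text{ bad}} \pi_u (y) \to 0
\end{equation*}
in probability, and so $\PP (\mathcal{C}_n (y)) \to 0$.~~$\Box$

\medskip \noindent
{\it Proof of Theorem \ref{thm:main}.}
The statement on $\gamma_*$ is Lemma \ref{lem:gamma}.
Let $\phi \ge 0$ be continuous with compact support in $[0,1] \times \R$.
Convergence in law of point processes is equivalent to convergence of their Laplace functionals
\cite[Proposition 11.1.VIII]{DV}, so we must prove
\begin{equation} \label{eq:laplace}
\EE \exp \Bigl(-\int \phi\, d\Xi_{n,t_n}^{(r_n)} \Bigr)
\to \EE \exp \Bigl(-\int (1 - e^{-\phi})\, d\mu \Bigr).
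\end{equation}
Choose $A > 0$ such that $\phi (x,y) = 0$ for $y \le 1 - A$, and set
$\Sigma_n := \sum_{u \in T_q} \phi (\sigma (u), \eta_u^*)$.

We first prove (\ref{eq:laplace}) with $\Sigma_n$ in place of the integral on the left.
By conditional independence,
\begin{equation*}
\EE [e^{-\Sigma_n} \mid \mathcal{F}_q] = \prod_{u \in T_q} (1 - s_u), \qquad
s_u := \EE \bigl[1 - e^{-\phi (\sigma (u), \eta_u^*)} \mid \mathcal{F}_q \bigr] \le \pi_u (-A).
\end{equation*}
The function $1 - e^{-\phi}$ is a uniform limit of finite linear combinations of functions
$\psi (x) 1_{\{y > y_0\}}$ with $\psi \in C[0,1]$ and $y_0 \ge -A$.
Since $\sum_u \pi_u (-A)$ is tight, Lemma \ref{lem:intensity} gives
$\sum_u s_u \to \int (1 - e^{-\phi}) d\mu$ and $\max_u s_u \to 0$ in probability.
The product therefore converges in probability to $\exp (-\int (1 - e^{-\phi}) d\mu)$,
and its expectation converges by boundedness.

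It remains to compare $\Sigma_n$ with $\int \phi\, d\Xi_{n,t_n}^{(r_n)}$.
The number $N_n$ of vertices $u \in T_q$ with $\eta_u^* > -A$ is tight,
because its conditional mean is $\sum_u \pi_u (-A)$.
Suppose that $\mathcal{C}_n (-A)$ fails and that $\Delta_n (A) < 1$.
By Lemma \ref{lem:intensity} and Proposition \ref{prop:comparison},
this has probability tending to $1$.
Each of these $N_n$ vertices $u$ then has exactly one descendant $u' \in T_{n-r_n}$
with $\eta_{u'}^* > -A$, and $\eta_{u'}^* = \eta_u^*$.
The corresponding atom $(\sigma (v_* (u')), \xi_{u'}^*)$ of $\Xi_{n,t_n}^{(r_n)}$ satisfies
\begin{equation*}
|\sigma (v_* (u')) - \sigma (u)| \le b^{-q}, \qquad
|\max \{\xi_{u'}^*, -A\} - \eta_u^*| \le \Delta_n (A).
\end{equation*}
All other atoms have second coordinate at most $1 - A$, where $\phi$ vanishes.
Let $\omega$ be the modulus of continuity of $\phi$.
As $\phi (x,y) = \phi (x, \max \{y, -A\})$, we obtain
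\begin{equation*}
\Bigl|\int \phi\, d\Xi_{n,t_n}^{(r_n)} - \Sigma_n \Bigr|
\le N_n\, \omega \bigl(b^{-q} + \Delta_n (A) \bigr).
\end{equation*}
The right side tends to $0$ in probability by Proposition \ref{prop:comparison}.
This proves (\ref{eq:laplace}).~~$\Box$

\medskip \noindent
{\it Proof of Corollary \ref{cor:max}.}
By Lemma \ref{lem:intensity} with $\psi = 1$, in probability,
\begin{equation*}
\PP \Bigl(\max_{v \in T_n} \eta_v \le \lambda \Bigm| \mathcal{F}_q \Bigr)
= \prod_{u \in T_q} (1 - \pi_u (\lambda))
\to e^{-\frac{4}{\sqrt{\pi}} \beta_* \gamma_* D_{\infty} e^{-2\kappa \lambda}}.
\end{equation*}
Take expectations. The limit is continuous in $\lambda$, so Proposition \ref{prop:comparison}
with $A > |\lambda|$ allows us to replace $\eta_v$ by $\xi_v$.~~$\Box$

\end{document}
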